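\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\F{\mathbb{F}}
\newcommand\Str{\mathcal{H}}
\newcommand\U{\mathcal{U}}
\newcommand\A{\mathcal{A}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Alt{\mathfrak{A}}
\newcommand\St{\mathrm{St}}
\newcommand\op{\mathrm{op}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}

\title{Compact groups, symmetric spaces, and the degree principle}
\author{Claude}
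\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonempty real variety defined by symmetric polynomials of degree $d$ contains a point with at most $d$ distinct coordinates, whatever the number of variables. We determine all classes of representations of compact Lie groups, finite groups included, that obey a degree principle of this kind. Up to larger groups and subrepresentations, they are bounded products of two types: alternating groups permuting blocks of vectors, and the isotropy representations of the ten series of classical symmetric spaces with boundedly many vectors added. Moreover, there is an absolute constant $d_0$ such that the principle in degree $d_0$ implies the principle in every degree $d$, with a bound polynomial in $d$.
\end{abstract}

\maketitle

\section{Introduction}

A system of real polynomial equations can be highly symmetric without having a symmetric solution. For the symmetric group $\Sym_n$, Timofte discovered that most of the symmetry is inherited by some solution as long as the degree is low; see also~\cite{Rie}.

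\begin{thm}[\cite{Tim}]\label{thm:tim}
A nonempty real variety in $\R^n$ defined by symmetric polynomials of degree at most $d$ contains a point with at most $d$ distinct coordinates.
\end{thm}

The strength of this \emph{degree principle} is that the bound does not depend on $n$. The aim of this paper is to find all symmetry groups for which such a bound exists.

Let $G$ be a compact Lie group, possibly finite, acting orthogonally on a Euclidean space $V$. For $x\in V$, let $s_G(x)$ be the dimension of the space of vectors that are normal to the orbit at $x$ and fixed by the stabilizer $G_x$. This is the dimension of the orbit type stratum of $V/G$ through $Gx$. By the slice theorem, the same space is spanned by the gradients at $x$ of the invariant polynomials; see~\cite{PS}. Hence the \Defn{strata}
\[
  \Str_k \ := \ \{x\in V : s_G(x)\le k\}
\]
are closed. For a reflection group, $\Str_k$ is the union of the $k$-dimensional flats of the reflection arrangement. For $d\ge2$, let $\kappa_G(d)$ be the least $k$ such that $\Str_k$ meets every nonempty real variety defined by invariants of degree at most $d$. A class of representations satisfies the \Defn{degree principle} if, for each $d$, the numbers $\kappa_G(d)$ are bounded on the class.

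Friedl, Riener, and Sanyal~\cite{FRS} introduced this geometric point of view. They proved a sharp degree principle for the reflection groups of types $A$, $B$, and $D$, considered adjoint representations, and proposed to explore the case of Lie groups further. G\"orlach, Riener, and Wei\ss er~\cite{GRW} proved the principle for $\Sym_n$ acting on a bounded number of copies of $\R^n$. We show that the complete list is only a little longer.

A \Defn{classical group} is one of $\mathrm{SO}(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$ with $n\ge1$. Its \Defn{natural module} is the real vector space $\F^n$, where $\F=\R,\C,\HH$. The \Defn{Cartan representations}, taken up to automorphisms of the group, are the following ten series:
\begin{itemize}
\item the adjoint representations of the classical groups;
\item $\mathrm{SO}(n)$ and $\mathrm{Sp}(n)$ on traceless Hermitian matrices over $\R$ and $\HH$;
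\item $\mathrm{SU}(n)$ on complex symmetric and on complex skew-symmetric matrices;
\item a product of two classical groups over the same $\F$ on $\F^{n\times n'}$.
\end{itemize}
Up to central factors, these are the isotropy representations of the classical symmetric spaces; cf.~\cite{Dad}. We write $\Alt_m$ for the alternating group and $\St_m\subset\R^m$ for its standard module of dimension $m-1$.

\begin{definition}
For $c\ge1$, consider the following representations.
\begin{enumerate}
\item[(I)] $(K_1\times\dots\times K_c)\wr\Alt_m$ on $(W_1^c\oplus\dots\oplus W_c^c)^m$, where $m\ge1$ and $K_j$ is a classical group with natural module $W_j$.
\item[(II)] $K$ on $\mathfrak p\oplus W^c$, where $\mathfrak p$ is a Cartan representation of $K$ and $W$ is the sum of the natural modules of the one or two factors of $K$.
\end{enumerate}
We call $(G,V)$ \Defn{$\boldsymbol c$-standard} if $V$ is isometric to a subrepresentation of a direct product $(H,\widetilde V)$ of at most $c$ of these, in such a way that every element of $H$ acts on $V$ as an element of $G$.
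\end{definition}

Neither $m$ nor the ranks are restricted. The choice $K_j=\mathrm{SO}(1)$ in (I) gives the multisymmetric setting of~\cite{GRW}. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $d_0$ such that, for every class of orthogonal representations of compact Lie groups, the following are equivalent.
\begin{enumerate}
\item[(i)] The numbers $\kappa_G(d_0)$ are bounded on the class.
\item[(ii)] The class satisfies the degree principle.
\item[(iii)] There is $C$ such that $\kappa_G(d)\le d^C$ for all members and all $d\ge2$.
\item[(iv)] There is $c$ such that all members are $c$-standard.
\end{enumerate}
\end{thm}

For finite groups, this says that every degree principle is due to a subgroup that acts like the rotation group of type $A$.

\begin{cor}\label{cor:finite}
A class of finite groups $G\subset\mathrm O(V)$ satisfies the degree principle if and only if there is $c$ with the following property. Each $G$ contains a direct product of alternating groups under which $V$ is a sum of at most $c$ irreducible modules, each of them trivial or the standard module of one factor.
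\end{cor}

An irreducible representation is \Defn{primitive} if the group does not permute the summands of a nontrivial orthogonal decomposition. All irreducible representations of connected groups are primitive.

\begin{cor}\label{cor:prim}
A class of primitive compact groups $G\subseteq\mathrm O(V)$ satisfies the degree principle if and only if there is $c$ with the following property. Each $G$ with $\dim V>c$ has a normal subgroup under which $V$ is a Cartan representation, or a sum of at most $c$ copies of the natural module of a classical group or of the standard module of an alternating group.
\end{cor}

Thus there is no degree principle for $\Sym_n$ on weighted graphs, for $\mathrm O(n)$ on cubic forms, or for spin representations. It may be more surprising that the principle cannot be iterated. The reason is arithmetic.

\begin{example}\label{ex:wreath}
Let $\Sym_a\wr\Sym_b$ act on $(\R^a)^b$ with $a>2^{b-1}$. An invariant equation of degree $6$ forces all coordinates into $\{0,1,-1\}$. The numbers $k_i$ and $l_i$ of entries $1$ and $-1$ in the $i$-th block are then quadratic polynomials. The equations
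\[
  \sum_{i=1}^b (k_il_i-2^{b-1})^2 \ = \ 0, \qquad \sum_{i=1}^b k_i \ = \ 2^b-1
\]
are solved by $k_i=2^{i-1}$, $l_i=2^{b-i}$. In any solution, the $k_i$ are $b$ powers of two whose sum has $b$ binary digits equal to one. They are therefore distinct, and $\kappa_G(8)\ge b$.
\end{example}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are trivial, and we prove (iv)$\Rightarrow$(iii) in Section~\ref{sec:standard}. The rest of the paper proves (i)$\Rightarrow$(iv). Section~\ref{sec:small} collects first consequences of (i). In Section~\ref{sec:perm}, we turn Example~\ref{ex:wreath} into a structure theorem for permutation groups. Section~\ref{sec:tensor} treats classical groups, Section~\ref{sec:prim} primitive groups, and Section~\ref{sec:all} the general case. The proof uses the classification of finite simple groups. We do not compute $d_0$, and the argument gives no explicit value for $c$. Since Theorem~\ref{thm:main} is about uniform bounds, it does not address the sharp bounds for the exceptional reflection groups conjectured in~\cite{FRS}.

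Several ideas come from elsewhere. Forcing a complicated structure with a few invariant equations is the theme of finitely forcible graphons~\cite{LSz}. The reduction for primitive groups follows the Clifford-theoretic pattern used, for instance, in~\cite{GT}. Lemma~\ref{lem:finite} combines Gowers' quasirandomness argument~\cite{Gow} with a choice of minimal supports familiar from oligomorphic groups~\cite{Tsa}. Sums of non-interacting weight vectors, as in Section~\ref{sec:tensor}, are a classical device; see~\cite{DK}.

Degree principles are often phrased in terms of test sets for nonnegativity~\cite{Tim,AV}. Theorem~\ref{thm:main} covers that formulation as well. Let $\pi_d$ be the map whose coordinates form a basis of the invariants of degree at most $d$. Then $\kappa_G(d)\le k$ if and only if $\pi_d(V)=\pi_d(\Str_k)$. Since $\|x\|^2$ is invariant, $\pi_d$ is proper and $\pi_d(\Str_k)$ is closed.

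\begin{prop}
If $\kappa_G(d)\le k$, then every invariant of degree at most $d$ that is nonnegative on $\Str_k$ is nonnegative on $V$. Conversely, if this conclusion holds in degree $2d$, then $\kappa_G(d)\le k$.
\end{prop}
\begin{proof}
The first claim is clear. If $\pi_d(x)\notin\pi_d(\Str_k)$, then for small $\varepsilon>0$ the invariant $\|\pi_d-\pi_d(x)\|^2-\varepsilon$ is positive on $\Str_k$ and negative at $x$.
\end{proof}

\section{The standard families}\label{sec:standard}

The description of $s_G$ by gradients shows that $\kappa_G(d)$ does not increase when $G$ is enlarged, and that it is subadditive under direct products. It also does not increase when we pass to a subrepresentation, since a subrepresentation is the zero set of a quadratic invariant. So it suffices to treat the types (I) and (II). We use the following result.

\begin{thm}[\cite{GRW}]\label{thm:GRW}
Let $f$ be a polynomial of degree $e\ge2$ on $(\R^b)^m$ that is invariant under permutations of the $m$ rows. On every sphere centered at the origin, $f$ attains its minimum at a point with at most $e^b$ distinct rows.
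\end{thm}

Taking $f=\|\pi_d-\pi_d(x)\|^2$, we see that every $x\in(\R^b)^m$ has the same $\Sym_m$-invariants of degree at most $d$ as some point with at most $(2d)^b$ distinct rows. In the next two proofs, implied constants depend only on $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(iv)$\Rightarrow$(iii)}, for type {\rm(I)}]
Put $K=\prod K_j$ and $U=\bigoplus W_j^c$. Any $c$ vectors in $W_j$ can be moved into the span of the first $c$ coordinates. So some subspace $\Sigma\subseteq U$ of dimension $b\le4c^3$ meets all $K$-orbits, and $s_K\le b$ on $U$. If $m<d+2$, then $s_G\le mb$ everywhere.

Otherwise $\Alt_m$ and $\Sym_m$ have the same invariants of degree at most $d$ on $\Sigma^m$. Hence every fiber of $\pi_d$ contains a point $y\in\Sigma^m$ with at most $(2d)^b$ distinct rows. The group $G_y$ has at most $2(2d)^b$ orbits on the rows, and each orbit contributes at most $b$ to $s_G(y)$.
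\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(iv)$\Rightarrow$(iii)}, for type {\rm(II)}]
If a factor of $K$ has $n\le2d$, then the orbit space has dimension $d^{O(1)}$ and we are done. Otherwise, by the first fundamental theorem~\cite{GW}, the invariants of degree at most $d$ do not change when $\mathrm{SO}(n)$ and $\mathrm{SU}(n)$ are replaced by $\mathrm O(n)$ and $\mathrm U(n)$.

The spectral and singular value decompositions give normal forms under these larger groups. There is an orthogonal decomposition $W=E_0\oplus E_1\oplus\dots\oplus E_m$, with $E_1,\dots,E_m$ identical blocks of $\F$-dimension at most $2$, such that every element of $\mathfrak p$ is conjugate to some $\sum_{i\ge1}\lambda_iJ_i$. Here the $\lambda_i$ are real and $J_i$ is a copy on $E_i$ of one fixed matrix.

Let $x=(\sum\lambda_iJ_i,v)$ and write $v=\sum v_i$ with $v_i\in E_i^c$. Keep $v_0$ fixed. The invariants of degree at most $d$ are symmetric in the rows $(\lambda_i,v_i)$, so we may assume that there are only $d^{O(1)}$ distinct rows. This replacement preserves $\sum\lambda_i$, and hence the trace condition if there is one.

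Now $K_x$ contains the even permutations of equal rows. It also contains the classical groups of the orthogonal complement of the vectors $v_0$ in $E_0$. Thus $W$ has $d^{O(1)}$ irreducible summands under $K_x$. As $\mathfrak p\subseteq W\otimes W$, the whole fixed space of $K_x$ has dimension $d^{O(1)}$.
\end{proof}

\section{Strata and invariants of small degree}\label{sec:small}

To prove (i)$\Rightarrow$(iv), we work with sequences. Fix a nonprincipal ultrafilter on $\mathbb N$. From now on every object is a sequence, and a statement holds if it holds on a set of indices in the ultrafilter. A positive number is \Defn{bounded}, or $O(1)$, if it is less than a constant, and \Defn{large} otherwise. The same words describe finite sets, and $o(1)$ means convergence to $0$ along the ultrafilter. The letter $M$ always denotes a constant integer that we may choose as big as we like.

A degree is \Defn{small} if it is less than an absolute constant, independent of the sequence and of $M$. Only finitely many such constants occur below. Let $d_1$ be the greatest, and put $d_0=d_1+8$. We call $(G,V)$ \Defn{tame} if $\kappa_G(d_1)\le\kappa$ for a constant $\kappa$. Every $x\in V$ then has a \Defn{substitute}: a point $x'$ with $s_G(x')\le\kappa$ at which all invariants of small degree take the same values as at $x$. An equivariant polynomial map of small degree that vanishes at $x$ also vanishes at $x'$, because its squared norm is invariant.

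Our task is to show that if $\kappa_G(d_0)$ is bounded, then $(G,V)$ is $c$-standard for a bounded $c$. Indeed, if (iv) fails, there is a sequence in the class whose $\nu$-th member is not $\nu$-standard.

\begin{lem}\label{lem:count}
At most $\kappa_G(d)$ invariants of degree at most $d$ are algebraically independent, and at most $\binom{\kappa_G(d)+d}{d}$ are linearly independent. In particular, $V$ has at most $\kappa_G(2)$ irreducible summands.
\end{lem}
\begin{proof}
The differential of $\pi_d$ has rank at most $k$ on $\Str_k$. Hence $r=\dim\pi_d(V)$ is at most $\kappa_G(d)$. A generic affine subspace of dimension $r$ has Zariski dense image in $\pi_d(V)$, so restriction to it is injective on invariants of degree at most $d$. The squared norms of the summands give the last claim.
\end{proof}

\begin{lem}\label{lem:descent}
Let $G$ permute the summands of an orthogonal decomposition $V=\bigoplus V_l$. Let $I$ consist of one or two indices, and let its pointwise stabilizer $H$ act on $\bigoplus_{i\in I}V_i$. Then $\kappa_H(d)\le\kappa_G(d+8)$.
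\end{lem}
\begin{proof}
We treat $I=\{i,j\}$; the other case is easier. Since the images of the strata are closed, it suffices to consider the fiber through a point $x=x_i+x_j$ for which $\alpha=\|x_i\|^2$ and $\beta=\|x_j\|^2$ are distinct and nonzero. Let $y$ have the same $G$-invariants of degree at most $d+8$ as $x$, with $s_G(y)\le\kappa_G(d+8)$.

Put $t_l=\|y_l\|^2$. The values of $\sum t_l(t_l-\alpha)^2(t_l-\beta)^2$, $\sum t_l$, and $\sum t_l^2$ show that $y$ has exactly two nonzero components, with squared norms $\alpha$ and $\beta$. Let $p_\alpha,p_\beta$ be the quadratic polynomials that are the indicator functions of $\alpha,\beta$ on $\{0,\alpha,\beta\}$. For an $H$-invariant $f$ of degree at most $d$, sum the translates of $p_\alpha(\|x_i\|^2)p_\beta(\|x_j\|^2)f$ over $G/H$. The result is a $G$-invariant of degree at most $d+8$.

The choice $f=1$ shows that, after a translation by $G$, the two components of $y$ lie in $V_i$ and $V_j$ respectively. General $f$ then gives $f(y)=f(x)$. Finally $G_y\subseteq H$, and $H$ has finite index, so $s_H(y)\le s_G(y)$.
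\end{proof}

For operators, $\|A\|$ is the Hilbert--Schmidt norm and $\|A\|_\op$ is the operator norm.

\begin{lem}\label{lem:operators}
Let $(G,V)$ be tame and irreducible with $N=\dim V$. Let $\U$ be a $G$-invariant space of symmetric operators on $V$, of dimension $D$.
\begin{enumerate}
\item[(a)] If $N>2D^3$, then $\U$ has at most $\kappa$ irreducible summands.
\item[(b)] Every $A\in\U$ has at most $(D+1)^{O(1)}$ distinct eigenvalues.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose a basis of $\U$ with $\tr(A_iA_j)=N\delta_{ij}$. The operator $\sum A_i^2$ is symmetric and commutes with $G$, so it is the scalar $D$. Hence $\|A_i\|_\op^2\le D$. For a Gaussian vector $x$ with covariance $1/N$, the number $\ip{A_ix}{A_jx}$ has mean $\delta_{ij}$ and variance at most $2D/N$. So for some $x$ the Gram matrix of the vectors $A_ix$ has distance less than $1$ from the identity. At this point, the projection of $xx^T$ to $\U$ is a submersion. The squared norms of its components in the irreducible summands are therefore algebraically independent quartic invariants, and Lemma~\ref{lem:count} applies.

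(b) Let $\U_0=\U+\R\cdot1$, and let $\U_{j+1}\supseteq\U_j$ be spanned by the squares of elements of $\U_j$. Then $\dim\U_j\le(D+1)^{2^j}$. If $\U_{j+1}=\U_j$ for some $j<\kappa$, then $\U_j$ contains all powers of $A$. Otherwise $\U_\kappa$ has more than $\kappa$ summands, and $N\le2(\dim\U_\kappa)^3$ by (a).
\end{proof}

\section{Permutation groups}\label{sec:perm}

To use Example~\ref{ex:wreath}, we need to store colorings of a finite $G$-set in the vectors of $V$. It is enough to do this approximately.

\begin{definition}
A finite $G$-set $\Omega$ is \Defn{visible} in $V$ if the following holds for every bounded $S\subseteq\Omega$ and every $y\colon S\to[1,2]$. There are nonnegative polynomials $\varphi_\omega$ on $V$ of degree at most $4$, with $\varphi_{g\omega}\circ g=\varphi_\omega$, a scalar $\beta$, and a point $x$, such that with $v_\omega=\beta\nabla\varphi_\omega$ we have
\begin{gather*}
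  \varphi_\omega(x)=y_\omega+o(1),\qquad
  \ip{v_\omega(x)}{v_{\omega'}(x)}=\delta_{\omega\omega'}\,y_\omega+o(1)
  \qquad(\omega,\omega'\in S),\\
  \sum_{\omega\notin S}\varphi_\omega(x)^{500}\bigl(1+\|v_\omega(x)\|^2\bigr)=o(1).
\end{gather*}
\end{definition}

We say that $\Omega$ \Defn{has stars} if for every $M$ there are
\begin{itemize}
\item a tuple $I$ of at most five points, and a relation $R\subseteq\Omega^3$ invariant under $G_I$,
\item points $a_1,\dots,a_M$, disjoint sets $B_1,\dots,B_M$ of size $2^M$, and a bounded set $C$,
\end{itemize}
such that for $b\in B_j$ the number of $c\in C$ with $(a_i,b,c)\in R$ is $\delta_{ij}$. Binary relations are included by letting $C$ be a single point.

\begin{lem}\label{lem:stars}
A $G$-set that is visible in a tame representation does not have stars.
\end{lem}
\begin{proof}
Take data as above with $M>\kappa$ and $I=(u_1,\dots,u_r)$. Put $A=\{a_1,\dots,a_M\}$ and $U_j=\{u_j\}$. Let $B$ consist of $2^i$ points from each $B_i$, and let $B'$ consist of $2^{M-i}$ points from each $B_i$. Record membership in the sets $A,B,B',C,U_1,\dots,U_r$ by a coloring $z\colon\Omega\to\{0,\dots,511\}$, where $0$ means membership in none. Every such coloring defines such sets, and their indicator functions are polynomials in the color without constant term.

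Let $k(a)$ count the tuples $(b,c,u)\in B\times C\times\prod U_j$ with $(a,b,c,u)\in G\cdot(R\times\{I\})$. Define $l(a)$ in the same way with $B'$. The quantities
\begin{equation}\label{eq:counts}
  |A|,\qquad \sum_{a\in A}k(a),\qquad \sum_{a\in A}\bigl(k(a)l(a)-2^M\bigr)^2
\end{equation}
are invariant polynomials of small degree in $z\in\R^\Omega$. They have bounded Lipschitz constants on $\ell^1$-balls of bounded radius. Their values at our coloring are $M$, $2+\dots+2^M$, and $0$. As in Example~\ref{ex:wreath}, for every coloring with these values the function $k$ is injective on $A$. The stabilizer of such a coloring has at least $M$ orbits on its support.

Apply visibility to $y=z^{1/500}$ on the support of $z$, and put $\zeta_\omega=\varphi_\omega^{500}$. Then $\zeta(x)=z+o(1)$ in $\ell^1$. The invariants
\[
  \sum_\omega\zeta_\omega,\qquad
  \sum_\omega\zeta_\omega\prod_{j=1}^{511}(\zeta_\omega-j)^2,\qquad
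  \sum_{\omega,\omega'}\zeta_\omega\zeta_{\omega'}\bigl(\ip{v_\omega}{v_{\omega'}}-\delta_{\omega\omega'}\varphi_\omega\bigr)^2
\]
are $O(1)$, $o(1)$, and $o(1)$ at $x$, and hence at a substitute $x'$. By the first two, $\zeta(x')=z'+o(1)$ in $\ell^1$ for a coloring $z'$ with bounded support $S'$. The values~\eqref{eq:counts} at $z$ and $z'$ are integers that differ by $o(1)$, so they agree. By the third invariant, the vectors $v_\omega(x')$ with $\omega\in S'$ are linearly independent. They are normal to the orbit, because $\Omega$ is finite. The group $G_{x'}$ fixes $z'$, and summing these vectors over its orbits in $S'$ gives $s_G(x')\ge M$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:perm}
Let $\Omega$ be visible in a tame representation. Then there is a subgroup $G_1$ of bounded index and a $G_1$-equivariant surjection with bounded fibers
\[
  \Omega\setminus\Omega_0\ \longrightarrow\ X_1\sqcup\dots\sqcup X_r,
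\]
where $\Omega_0$ and $r$ are bounded, the $X_j$ are large, and $G_1$ induces $\prod\Alt(X_j)$. In particular, if $\Omega$ is large, then $G$ induces at least $2^{|\Omega|}$ permutations of $\Omega$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:stars}, there are no stars. So the stabilizer of at most five points has boundedly many orbits. Otherwise we could choose the $a_i$ and all points of the $B_i$ in distinct orbits, and take for $R$ a union of products of orbits. Moreover, no orbit has a system of imprimitivity with a large number of large blocks, since the relation ``in the same block'' would give stars.

Let $O$ be a large orbit. In a maximal chain of systems of imprimitivity, consider the step at which the block size passes $\sqrt{|O|}$. It divides $O$ into boundedly many blocks $\Delta$, and each $\Delta$ into a large set $X$ of bounded blocks, on which the stabilizer of $\Delta$ induces a primitive group $P$. Stars in $X$ that use at most four fixed points lift to $\Omega$ by choosing representatives, so there are none. Also, $P$ has boundedly many orbits on $X^5$. Put $n=|X|$. We claim that $P\supseteq\Alt(X)$.

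First, $P$ is transitive on unordered pairs. If not, there is a nonempty invariant graph of valency $\rho n$ with $\rho\le1/2$. Every nonempty invariant graph is connected, by primitivity, and has bounded diameter. In particular, $\rho n$ is large. If $\rho=o(1)$, then two random vertices have $\rho^2n=o(\rho n)$ common neighbors on average. So some $M$ vertices have large sets of private neighbors, which gives stars. Hence $\rho\ne o(1)$.

If the neighborhoods shattered sets of every constant size, we would again have stars. So their VC-dimension is bounded. For each constant $\varepsilon>0$, only boundedly many of them can then differ pairwise in more than $\varepsilon n$ points~\cite{Hau}. Thus two distinct vertices have neighborhoods that differ in $o(n)$ points. The orbit of this pair is a graph of bounded diameter, so any two neighborhoods differ in $o(n)$ points. But the average difference is $2\rho(1-\rho)n$, a contradiction.

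Suppose that $P\not\supseteq\Alt(X)$. The classification of $2$-homogeneous groups~\cite[Sec.~7.7 and~9.4]{DM} leaves four cases.
\begin{itemize}
\item $|P|\le n^4$. This contradicts the bound on the number of orbits on $X^5$.
\item $X$ is a vector space and $P$ acts affinely. Fix $0$ and let $R=\{(a,b,c):b=a+c\}$. Choose the $a_i$ and a set $C$ of size $2^M$ so that all sums $a_i+c$ are distinct. The sets $B_i=a_i+C$ give stars.
\item $X$ is a projective space of dimension at least $2$ and $P$ acts by collineations. Let $R$ be collinearity. The dimension or the field is large. So we can choose the $a_i$, a set $C$ of size $2^M$, and on each line $a_ic$ a point that lies on no other line $a_jc'$. This gives stars.
\item $P=\mathrm{Sp}_{2e}(2)$. A point stabilizer acts on the other points as a primitive group of rank $3$ that preserves a nontrivial graph. The argument above, applied to this stabilizer, gives stars.
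\end{itemize}
This proves the claim.

Let $\Omega_0$ be the union of the bounded orbits. Some subgroup $G_1$ of bounded index preserves every $\Delta$ and induces $\Alt(X)$ on each $X$. A subdirect product of nonabelian simple groups is a product of diagonals, and isomorphisms between large alternating groups come from bijections. Identifying the sets $X$ within each diagonal gives $X_1,\dots,X_r$. Finally, if $\Omega$ is large, then some $X_j$ has size at least $|\Omega|/O(1)$, and $|X_j|!/2\ge2^{|\Omega|}$.
\end{proof}

Visible sets arise from almost orthogonal families of subspaces.

\begin{lem}\label{lem:frame}
Let $\rho$ be large and $|\Omega|\le\rho^{200}$. Let $(\A_\omega)_{\omega\in\Omega}$ be an equivariant family of nonzero spaces with $|\ip{A}{B}|\le\|A\|\|B\|/\rho$ for $A\in\A_\omega$, $B\in\A_{\omega'}$, and $\omega\ne\omega'$. Then $\Omega$ is visible in each of the following cases.
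\begin{enumerate}
\item[(a)] The $\A_\omega$ are subspaces of $V$.
\item[(b)] The $\A_\omega$ have dimension at most $\rho^{1/4}$ and consist of traceless symmetric operators on $V$ with $\|A\|_\op\le\|A\|/\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p_\omega$ be the orthogonal projection to $\A_\omega$. Choose unit vectors $e_\omega\in\A_\omega$ and put $A=\sum_{\omega\in S}\sqrt{y_\omega}\,e_\omega$. In case (a), take $\varphi_\omega=\|p_\omega x\|^2$, $v_\omega=p_\omega x$, and $x=A$.

In case (b), let $x$ be a Gaussian vector with covariance $1+\sqrt\rho A$. Note that $\|\sqrt\rho A\|_\op=O(\rho^{-1/2})$. Let $B,B'$ run through orthonormal bases of the spaces $\A_\omega$. Then $\ip{x}{Bx}$ has mean $\sqrt\rho\,\ip AB$ and variance $O(1)$, while $\ip{Bx}{B'x}$ has mean $\ip B{B'}+O(\rho^{-1/2})$ and variance $O(\rho^{-2})$. Gaussian quadratic forms have exponential tails. So for some $x$, all these numbers lie within $O(\log\rho)$ standard deviations of their means. For this $x$,
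\[
  q_\omega\ :=\ \rho^{-1/2}p_\omega(xx^T)\ =\ p_\omega A+O(\rho^{-1/4}).
\]
Take $\varphi_\omega=\|q_\omega\|^2$ and $v_\omega=\frac{\sqrt\rho}{4}\nabla\varphi_\omega=q_\omega x$. Then $\ip{v_\omega}{v_{\omega'}}=\ip{q_\omega}{q_{\omega'}}+o(1)$, and $\varphi_\omega(x)=O(\rho^{-1/2})$ for $\omega\notin S$. The required estimates follow.
\end{proof}

\section{Tensor representations of classical groups}\label{sec:tensor}

In this section, $K$ is a product of boundedly many classical groups of large rank, acting on $V$ through a normal subgroup of $G$. Let $W=\bigoplus W_j$ be the sum of their natural modules $W_j=\F_j^{n_j}$. A \Defn{line} is a one-dimensional $\F_j$-subspace of some $W_j$. A Hermitian operator on $W$ is a direct sum of $\F_j$-Hermitian matrices, and $\ip Y{Y'}=\operatorname{Re}\tr(YY')$. The \Defn{level} of an irreducible real $K$-module $V_0$ is the least $k$ with $V_0\subseteq W^{\otimes k}$.

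Let $k$ be bounded. Let $T\subseteq W^{\otimes k}$ be the space of \Defn{traceless} tensors, those killed by all contractions of two slots with invariant bilinear forms. By the first fundamental theorem~\cite{GW}, every module of level $k$ lies in $T$, and every $K$-endomorphism of $T$ comes from the algebra $\mathfrak B=\End_K(W)^{\otimes k}\rtimes\Sym_k$. So $V_0=eT$ for some $e\in\mathfrak B$ that acts on $T$ as a projection.

Let $V=V_0\otimes\R^\mu$. Write $Y^{(i)}$ for a Hermitian operator $Y$ acting in slot $i$, and put $Y\cdot x=\sum_iY^{(i)}x$. For $x\in V$, define a positive semidefinite operator $Q$ and a linear map $\Psi$ on Hermitian operators by
\[
  \ip QY=\ip{Y\cdot x}{x},\qquad
  \ip{\Psi(Y')}{Y}=\sum_{i\ne j}\ip{Y^{(i)}Y'^{(j)}x}{x}.
\]
These sums commute with $\mathfrak B\otimes\End(\R^\mu)$, so they do not depend on the isometric embedding of $V$. Every automorphism of $K$ is induced by an isometry of $W$. Hence $Q$ and $\Psi$ are $G$-equivariant quadratic functions of $x$. For a Cartan representation, $Q$ is a multiple of $xx^*$, or of $xx^*\oplus x^*x$ if there are two factors. We write $P_s$ for the spectral projections of $Q$.

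\begin{prop}\label{prop:tensor}
Let $(G,V)$ be tame.
\begin{enumerate}
\item[(a)] If $V$ is a multiple of an irreducible $K$-module of bounded level $k\ge2$, then $V$ is a Cartan representation of the factors that act nontrivially.
\item[(b)] $V$ is not a sum of two $G$-invariant Cartan representations that share a factor of $K$.
\end{enumerate}
\end{prop}

In each excluded case, we force $Q$ to have a long arithmetic progression of eigenvalues.

\begin{proof}[Proof of {\rm(a)} when $k\ge3$ or $\mu\ge2$]
We show that these cases do not occur. An \emph{edge} is a set of $k$ mutually orthogonal lines. A tensor \emph{belongs} to it if it is a sum of products that use each of these lines once. Such tensors are traceless, and no nonzero element of $\mathfrak B$ kills all of them. So a unit vector of $V_0$ belongs to some edge. The same then holds for every edge with the same number of lines in each $W_j$.

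Let $M$ be divisible by $4$. Choose such edges of the form
\[
  \{u_i,u_{i+1}\}\cup h_{i\bmod2}\qquad(1\le i\le M),
\]
where $h_0,h_1$ are sets of $k-2$ lines, and all lines involved are mutually orthogonal. Let $x_i\in V$ be a unit vector that belongs to the $i$-th edge. If $k=2$, take $x_i$ and $x_{i+1}$ in orthogonal copies of $V_0$. If $k\ge3$, any two edges differ in at least two lines. In both cases, different $x_i$ do not interact in the formulas for $Q$ and $\Psi$, provided that $Y'$ is diagonal with respect to our lines.

Put $x=\sum_i\sqrt{i/2}\,x_i$. Then $Q$ is diagonal, with eigenvalue $i-\frac12$ on $u_i$ for $i\le M$. Its other eigenvalues lie among the integers $0$, $M/2$, $M^2/8$, and $M(M+2)/8$. Let $w$ be the monic polynomial with a double zero at each of these four numbers. For diagonal $Y'$, the operator $\Psi(Y')$ is diagonal, and the $i$-th edge contributes to each of its lines $i/2$ times the sum of the entries of $Y'$ on its other lines. Put
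\[
  m(s,t)\ =\ \ip{\Psi(P_t)}{P_s}\ =\ \sum_{i\ne j}\|P_s^{(i)}P_t^{(j)}x\|^2\ \ge\ 0.
\]
At $x$ we therefore have
\begin{gather}
  \sum_{s,t}m(s,t)\,w(s)w(t)\bigl((s-t)^2-1\bigr)^2\ =\ 0,\label{eq:A}\\
  w(Q)\Bigl[(Q+1)\Psi(w(Q))-\Psi(Qw(Q))-(Q-\tfrac12)w(Q-1)\Bigr]\ =\ 0.\label{eq:B}
\end{gather}
Fix once and for all a polynomial $p$ that is nonpositive outside $(\frac14,\frac13)$ and satisfies $\int_0^1p(u)u^2(u-\frac12)^2\,du>0$. Comparing with Riemann sums, we get for sufficiently big $M$
\begin{equation}\label{eq:C}
  \tr\bigl(w(Q)p(Q/M)\bigr)\ >\ 0.
\end{equation}
All three expressions are equivariant polynomials of small degree in $x$. So we may replace $x$ by a substitute.

By~\eqref{eq:C}, $Q$ has an eigenvalue in $(M/4,M/3)$. If $s\in(1,M/3)$ is an eigenvalue, then pairing~\eqref{eq:B} with $P_s$ gives
\[
  \sum_tm(s,t)w(t)(s+1-t)\ =\ \rk(P_s)(s-\tfrac12)w(s-1)\ \ne\ 0.
\]
By~\eqref{eq:A}, only $t=s-1$ can contribute, so $s-1$ is an eigenvalue. Thus the set $\Lambda$ of eigenvalues in $(0,M/3)$ has at least $M/4$ elements.

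For $s\in\Lambda$, equation~\eqref{eq:A} gives $P_s^{(i)}P_s^{(j)}x=0$ for $i\ne j$. A contraction of the slots $i,j$ takes the same value on $P_s^{(i)}x$ as on $P_s^{(i)}P_s^{(j)}x$, and it commutes with operators in the other slots. Hence $P_s\cdot x$ is traceless. It is also fixed by $e$, so it lies in $V$. The gradient of the invariant $\tr f(Q)$ is the projection of $2f'(Q)\cdot x$ to $V$. Therefore all $P_s\cdot x$ with $s\in\Lambda$ are gradients of invariants.

Finally, decompose $x$ into joint eigenvectors of the commuting operators $P_s\cdot{}$, $s\in\Lambda$. Form the matrix of eigenvalues, with one row for each nonzero component. It has no zero column, since $\ip{P_s\cdot x}{x}=s\rk(P_s)$, and each row has at most $k$ nonzero entries. So its rank is at least $|\Lambda|/k$. This gives $s_G(x)\ge M/(4k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the remaining cases]
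Let $D=\operatorname{diag}(1,\dots,M)$ and $Ee_i=\varepsilon\sqrt{i(M-i)}\,e_{i+1}$, where $\varepsilon>0$ is so small that $\|E\|_\op<1/2$. Suppose that $Q$ and $B$ are equivariant quadratic maps to the positive semidefinite elements of a matrix algebra on which $G$ acts by $*$-automorphisms. Suppose that at some $x$ the pair $(Q,B)$ is, apart from a zero block, a sum of copies of
\begin{equation}\label{eq:pair}
  (D,\ D+uE+\bar uE^*),\qquad\text{where $u$ is a scalar with $|u|=1$.}
\end{equation}
At $x$, the operator $L=\frac12([Q,B]+[Q,[Q,B]])$ satisfies
\[
  [Q,L]=L,\qquad L^*L=\varepsilon^2Q(M-Q),
\]
and $\tr Q^2/\tr Q=(2M+1)/3$. The same holds at a substitute. There, $Q$ has a positive eigenvalue at most $(2M+1)/3$, and $L$ maps an eigenvector for $s\in(0,M)$ to an eigenvector for $s+1$. So $Q$ has at least $(M-1)/3$ distinct positive eigenvalues.

(a) Let $k=2$ and $\mu=1$. Decomposing $W\otimes W$ shows that $V$ is a Cartan representation unless $V=\F_2^{n_1\times n_2}$, with two factors over fields $\F_1\subsetneq\F_2$ acting on the left and on the right. In that case, $G$ normalizes both factors. So it acts on the commutant $M_{n_1}(\F_2)$ of the second factor, and it preserves the subalgebra $M_{n_1}(\F_1)$. Let $B=xx^*$, and let $Q$ be its projection to $M_{n_1}(\F_1)$. The pair~\eqref{eq:pair} is attained for $u\in\F_2$ orthogonal to $\F_1$. At a substitute, the vectors $P_sx$ with $s>0$ are nonzero, mutually orthogonal gradients of invariants. This is a contradiction.

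(b) Write $x=(x_1,x_2)$. On the natural modules of the shared factors, put $Q=x_1x_1^*$ and $B=x_2x_2^*$, using $x_i^*x_i$ for a factor that acts on the right. If $A$ is a real positive semidefinite matrix of bounded size, then each Cartan representation contains $\sqrt A\otimes J$, padded with zeros, for a suitable real orthogonal $2\times2$ matrix $J$. So two copies of~\eqref{eq:pair} with $u=1$ are attained on each shared factor. At a substitute, $x_1$ has at least $(M-1)/3$ distinct nonzero singular values. The gradients of the invariants $\tr(x_1x_1^*)^j$ span the corresponding components of $x_1$, up to one trace condition. This is again a contradiction.
\end{proof}

\begin{lem}\label{lem:manyCartan}
A tame representation is not an orthogonal sum of a large number of subspaces $V_i$ that are permuted transitively, each of which is a Cartan representation of large classical groups forming a normal subgroup of its stabilizer.
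\end{lem}
\begin{proof}
Put $Q_i=x_ix_i^*$. The invariant equation $\sum_i\tr Q_i(Q_i-1)^2(Q_i-2)^2=0$ forces all eigenvalues into $\{0,1,2\}$. The multiplicities $k_i,l_i$ of $1,2$ are then polynomials of degree $4$. Choose such a point with $k_i=2^i$ and $l_i=2^{M+1-i}$ for $i\le M$, and with $x_i=0$ otherwise. The invariants
\[
  \sum_i(k_i+l_i)(k_il_i-2^{M+1})^2,\qquad\sum_ik_il_i,\qquad\sum_ik_i
\]
show, as in Example~\ref{ex:wreath}, that a substitute has exactly $M$ nonzero components and that their $k_i$ are distinct. These components are normal to the orbit and fixed by the stabilizer. Hence $s_G\ge M$, a contradiction.
\end{proof}

\section{Primitive representations}\label{sec:prim}

Throughout this section, $G\subseteq\mathrm O(V)$ is tame and primitive, and $N=\dim V$. Our goal is the following.

\begin{prop}\label{prop:prim}
The identity component $G^0$ has boundedly many simple factors. Let $K$ be the product of those of large rank. There are boundedly many normal subgroups $\Alt_{m_1},\dots,\Alt_{m_r}$ with large $m_i$ such that
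\[
  V\ =\ \St_{m_1}\otimes\dots\otimes\St_{m_r}\otimes V'
\]
as a $G$-module, where $G$ acts on $\St_{m_i}$ through $\Aut(\Alt_{m_i})=\Sym_{m_i}$. Under $K$, the module $V'$ is a bounded multiple of an irreducible module of bounded level.
\end{prop}

We begin with the usual structure theory; see~\cite[Sec.~31]{Asch} for the generalized Fitting subgroup. By primitivity, every normal subgroup acts isotypically. In particular, an abelian normal subgroup spans a copy of $\R$ or $\C$ in $\End(V)$. So the connected center $T$ of $G^0$ has dimension at most $1$. It is central and of finite index $i$ in $C_G(G^0)$, and the transfer $g\mapsto g^i$ maps $C_G(G^0)$ onto $T$. Its kernel $\Gamma$ is a finite normal subgroup of $G$ with $C_G(G^0)=T\Gamma$.

Let $Z$ be maximal among the abelian subgroups of the Fitting subgroup of $\Gamma$ that are normal in $G$. It is cyclic, and its centralizer $\Gamma_1$ in $\Gamma$ has index at most $2$. Let $F$ be the Fitting subgroup of $\Gamma_1$. Maximality shows that $Z$ is the center of $F$. It also shows that $P=F/Z$ is abelian: if $F$ had class $c\ge3$, then the $(c-1)$-st term of its lower central series would be abelian and not central.

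The \Defn{components} $L_1,\dots,L_t$ are the simple factors of $G^0$ and the subnormal quasisimple subgroups of $\Gamma$. They commute with each other and with $F$, and $G$ permutes them. Under their product, $V\otimes\C$ is a sum of copies of an irreducible module $U_1\otimes\dots\otimes U_t$ and of its conjugate, where $\dim U_i\ge2$.

\begin{lem}\label{lem:tP}
The number $t$ and the group $P$ are bounded.
\end{lem}
\begin{proof}
Let $\mathfrak a_i\ne0$ be the space of skew-symmetric operators in the algebra spanned by $L_i$ that are orthogonal to its center. Let $d$ be a median of the numbers $\dim U_i$, so that $N\ge d^{t/2}$. Suppose that $t$ is large. Let $\U_j$ be spanned by the products of $2j$ distinct spaces $\mathfrak a_i$ with $\dim U_i\le d$. The spaces $\U_1,\dots,\U_{\kappa+1}$ are nonzero and $G$-invariant, and they consist of symmetric operators. They are independent, since exactly $2j$ components act nontrivially on each constituent of $\U_j$. Their sum has dimension $(td)^{O(1)}$, which contradicts Lemma~\ref{lem:operators}(a).

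Let $\F$ be the field spanned by $Z$. Every $h\in F\setminus Z$ is conjugate in $F$ to $\zeta h$ for some $\zeta\in Z\setminus\{1\}$. Hence all elements of $\F h$ are traceless. So the spaces $\F h$ for $hZ\in P$ are mutually orthogonal, and $|P|\le N^2$.

Let $\Omega$ be the set of nonzero spaces $\{A+A^T:A\in\F h\}$ with $h\notin Z$. They are mutually orthogonal and of dimension at most $2$, and their elements satisfy $\|A\|_\op\le2\|A\|/\sqrt N$. If $\F=\C$, there is one for each pair of mutually inverse elements of $P\setminus\{1\}$. If $\F=\R$, there is one for each nontrivial zero of the quadratic form $h\mapsto h^2$ on the elementary abelian $2$-group $P$. In either case $|\Omega|\ge|P|/4-1$. If $P$ is large, then Lemma~\ref{lem:frame}(b) with $\rho=|P|^{1/5}$ shows that $\Omega$ is visible. But $G$ acts on $\Omega$ through $\Aut(P)$, whose order is at most $|P|^{\log_2|P|}$. This contradicts Proposition~\ref{prop:perm}.
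\end{proof}

\begin{lem}\label{lem:connected}
Let $L_1$ be a connected component, of rank $n$. If $n$ is bounded, then so is $\dim U_1$. If $n$ is large, then $L_1$ acts through a classical group by a module of bounded level.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:operators}(b) to the span of the operators $A^2$, with $A$ in the Lie algebra of a conjugate of $L_1$. A generic $A$ in a Cartan subalgebra shows that $U_1$ has $(n+1)^{O(1)}$ distinct weights. If $n$ is bounded, this bounds the highest weight $\lambda$.

If $n$ is large, then $L_1$ has classical type. The size of the Weyl orbit shows that $\lambda$ has boundedly many nonzero standard coordinates, after adding a constant in type $A$. In particular, the coordinates are integers. Along root strings we can move units from these coordinates to zero coordinates. If $\sum|\lambda_i|$ were large, there would be at least $\binom nM$ weights for every $M$. So $k=\sum|\lambda_i|$ is bounded, and $U_1$ occurs in the $k$-th tensor power of the complexified natural module.
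\end{proof}

\begin{lem}\label{lem:finite}
A large finite component $L_1$ is a normal subgroup $\Alt_m$ of $G$, and $V$ is a multiple of $\St_m$.
\end{lem}
\begin{proof}
Let $L$ be the direct product of the universal covers of the boundedly many conjugates of $L_1$. Then $G$ acts on $L$ by automorphisms. By the classification of finite simple groups, $L_1$ is alternating or of Lie type modulo its center. We use the standard facts on these groups in~\cite{KL}, and the bounds of Landazuri and Seitz~\cite{LS} on the degrees of their representations. Let $m_0$ be an absolute constant, to be chosen below.

\textbf{Exceptional groups, and classical groups of dimension less than $m_0$.}
The group $L$ spans an algebra $M_e(\F)$ in $\End(V)$. By~\cite{LS}, the number $e$ is large and $|\Aut L|=O(e^{k-1})$ for an absolute constant $k$. The quadratic forms $\ip x{hx}$ with $h\in L$ include $e$ algebraically independent ones, as their gradients show. So the space $\mathcal F$ spanned by products of $k$ of them has dimension at least $\binom ek$, and $G$ acts on $\mathcal F$ through $\Aut L$.

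Given boundedly many points, some nonzero $f\in\mathcal F$ vanishes at them together with all its translates. The sum of the squares of the translates is a nonzero invariant of degree $4k$ that vanishes at these points. Thus the space of invariants of degree $4k$ has large dimension, contrary to Lemma~\ref{lem:count}.

\textbf{Alternating groups of degree $m$, and classical groups of dimension $m\ge m_0$.}
Put $n=m$ in the alternating case, and let $n$ be the cardinality of the natural module in the classical case. A \emph{support} $Y$ assigns to each factor of $L$ a subset of $\{1,\dots,m\}$ or a subspace of the natural module. For special linear groups, it assigns a subspace of the natural module and a subspace of its dual. Let $\dim Y$ be the total size or dimension, and let $L_Y$ be the pointwise stabilizer. The group $\Aut L$ has order $n^{O(m)}$ and permutes the supports. Put $\varepsilon=1/100$. If $m_0$ is big enough, the following hold for $\dim Y\le28$.
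\begin{enumerate}
\item[(F1)] We have $n^{\dim Y-\varepsilon}\le[L:L_Y]\le n^{\dim Y}$, and $Y$ has at least $n^{\dim Y-2\varepsilon}$ translates.
\item[(F2)] Every nontrivial irreducible complex representation of $L_Y$ has degree at least $n^{1/3}$.
\item[(F3)] The first factor of $L$ contains a noncentral element $g$ of order $7$ that is conjugate to $g^2$ and commutes with some $L_{Y_0}$, $\dim Y_0\le14$. The group $L_Y$ has at most $n^\varepsilon$ orbits on the $G$-conjugates of $g$.
\end{enumerate}
Indeed, (F1) follows by counting tuples with Witt's theorem; over a field of order $q$, the error factors are powers of $q$ with absolute exponents. For (F2), each factor of $L_Y$ is perfect. It is a cover of an alternating group of degree at least $m-28$, or an extension of a $p$-group by a quasisimple classical group of dimension $m-O(1)$. So the quasisimple subgroup acts nontrivially in every nontrivial representation, and the known minimal degrees apply. For (F3), lift a $7$-cycle, which in the classical case permutes seven hyperbolic pairs, or seven basis vectors and their duals. The number of orbits is at most the number of double cosets of $L_Y$ and a translate of $L_{Y_0}$, times the number of $L$-classes of $G$-conjugates of $g$. By Witt's theorem and the structure of $\operatorname{Out}(L_1)$, this is $O(q^C)$ for an absolute $C$, with $q=1$ in the alternating case.

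Let $\U$ be a $G$-submodule of $V$ or of $\End(V)$ with $\U^L=0$ and $\U^{L_Y}\ne0$ for some $Y$ with $\dim Y\le14$. Let $j\ge1$ be the least such dimension. Let $\Omega$ be the set of supports of dimension $j$ for which $\A_Y:=\U^{L_Y}$ is nonzero. We claim that these spaces are almost orthogonal.

For distinct $Y,Y'\in\Omega$, the group $\Lambda=L_{Y\cap Y'}$ has no fixed vector in $\U$. Let $p,p'$ be the averaging operators of $L_Y,L_{Y'}$. In the regular representation of $\Lambda$, by (F1),
\[
  \tr(pp')\ =\ \frac{|\Lambda|\,|L_Y\cap L_{Y'}|}{|L_Y|\,|L_{Y'}|}\ \le\ n^{2\varepsilon}.
\]
Each irreducible representation occurs there as often as its degree. So (F2) gives $\|pp'\|_\op^2\le n^{2\varepsilon-1/3}$ on $\U$. Thus the common hypotheses of Lemma~\ref{lem:frame} hold with $\rho=n^{1/7}$. If (a) or (b) of that lemma holds as well, then Proposition~\ref{prop:perm} yields $2^{|\Omega|}\le|\Aut L|$, and hence $n^{j-2\varepsilon}=O(m\log n)$. This is possible only if
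\begin{equation}\label{eq:j1}
  L_1\text{ is of alternating type and }j=1.
\end{equation}

Suppose that $V^{L_Y}=0$ whenever $\dim Y\le14$. Take the span of the $G$-conjugates of the operator $A=g+g^{-1}$. Remove its trivial $L$-constituents and, in the alternating case, the standard modules of the factors. Call the remainder $\U$. If $\U=0$, then $A$ is fixed by an element that conjugates $g$ to $g^2$. In the alternating case, this is because a vector of $\St_m$ fixed by a $7$-cycle is fixed by the corresponding $\Alt_7$. Then $g+g^{-1}=g^2+g^{-2}$ on $V$, which forces $g$ to act trivially. Hence $\U\ne0$, and the projection of $A$ is a nonzero element of $\U^{L_{Y_0}}$.

The elements of $\U$ are traceless, and $\dim\A_Y\le n^\varepsilon$ by (F3). By (F2), every eigenspace of an element $B\in\A_Y$ has dimension at least $n^{1/3}$, so $\|B\|_\op\le n^{-1/6}\|B\|$. Lemma~\ref{lem:frame}(b) applies, and~\eqref{eq:j1} contradicts the definition of $\U$.

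So we may take $\U=V$ and apply Lemma~\ref{lem:frame}(a). By~\eqref{eq:j1}, some nonzero vector is fixed by a point stabilizer in one factor of $L$ and by all other factors. No component fixes a nonzero vector, so there is only one factor, and $V$ is a multiple of $\St_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prim}]
Since $t$ is bounded, $G^0C_G(G^0)$ has bounded index in $G$. The generalized Fitting subgroup of $\Gamma_1$ is the product of $F$ and the finite components, and it contains its centralizer in $\Gamma_1$. As $P$ is bounded and $Z$ is cyclic, boundedly many automorphisms of $F$ are trivial on $Z$. By Lemma~\ref{lem:finite}, the product of the finite components has boundedly many outer automorphisms. Hence $TZL_1\cdots L_t$ has bounded index in $G$, and $V$ has bounded length under it.

The subgroup $TZ$ is central in this product. By Lemmas~\ref{lem:connected} and~\ref{lem:finite}, all $U_i$ have bounded dimension, except for the factors of $K$ and the large alternating groups. So $V$ has bounded length under the product of these. Now take for $V'$ the multiplicity space of $\St_{m_1}\otimes\dots\otimes\St_{m_r}$.
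\end{proof}

\section{Arbitrary representations of compact groups}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(i)$\Rightarrow$(iv)}]
Let $G\subseteq\mathrm O(V)$ with $\kappa_G(d_0)$ bounded. Choose an orthogonal decomposition $V=\bigoplus V_i$ that is permuted by $G$ and has as many summands as possible. By Lemma~\ref{lem:count}, there are boundedly many orbits of summands. Each $V_i$ is primitive for its stabilizer, and tame by Lemma~\ref{lem:descent}. So Proposition~\ref{prop:prim} applies to it. In particular, the simple factors of $G^0$ fall into boundedly many conjugacy classes. Let $K$ be the product of those of large rank.

\textbf{Blocks.}
In each $V_i=\St_{m_1}\otimes\dots\otimes\St_{m_r}\otimes V_i'$, replace every $\St_m$ by $\R^m$. This embeds $V$ in a $G$-module
\[
  \widetilde V\ =\ \bigoplus_{\omega\in\Omega}V_\omega,
\]
whose \emph{blocks} $V_\omega$ are copies of the $V_i'$ and are permuted by $G$. A unit vector in a block has distance $o(1)$ from $V$. Hence $\Omega$ is visible in $V$: take $\varphi_\omega=\|x_\omega\|^2$, and let $x$ be the projection to $V$ of a vector with the prescribed norms on $S$ and no other components.

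By Proposition~\ref{prop:tensor}(a), there are three kinds of blocks. A block of level $0$ has bounded dimension. A \emph{vector block} is a bounded multiple of the natural module of one factor of $K$. A \emph{Cartan block} is a Cartan representation of one or two factors, and it is one of the $V_i$. By Lemma~\ref{lem:manyCartan}, there are boundedly many Cartan blocks. By Lemma~\ref{lem:descent} and Proposition~\ref{prop:tensor}(b), no two of them share a factor.

We claim that each factor of $K$ acts on boundedly many blocks. Let $\Omega'$ be the set of unordered pairs of distinct vector blocks of the same factor. View $x_\omega$ as a matrix with columns in the natural module, and put
\[
  \varphi_{\omega\omega'}\ =\ \varepsilon^{-2}\|x_\omega^*x_{\omega'}\|^2,\qquad\beta=\varepsilon/\sqrt8.
\]
Let $S\subseteq\Omega'$ and $y$ be given, and put $y=0$ outside $S$. For each block that occurs in $S$, let $x_\omega$ have a single nonzero column. Choose these columns to be real unit vectors with inner products $\varepsilon\sqrt{y_{\omega\omega'}}$. In $\widetilde V$, the conditions for visibility then hold up to $O(\varepsilon)$. Projecting to $V$ changes $x$ by $o(1)$. So $\Omega'$ is visible in $V$ if $\varepsilon$ tends to $0$ slowly enough. If one factor acted on a large number of blocks, the relation ``the two pairs meet'' would give stars in $\Omega'$. This proves the claim.

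Apply Proposition~\ref{prop:perm} to $\Omega$, and put $X=X_1\sqcup\dots\sqcup X_r$. For $a\in X$, let $V^a$ be the sum of the blocks over $a$. Let $V^0$ be the sum of the blocks in $\Omega_0$; it contains all Cartan blocks. Each $V^a$ consists of boundedly many blocks. A block over $a'\in X\cup\{0\}$ shares a factor with boundedly many blocks, whereas its stabilizer moves each $a\in X\setminus\{a'\}$ through a large orbit. So every factor of $K$ acts on only one $V^a$. Write $K=\prod_aK^a$ accordingly.

\textbf{Elements with small support.}
Let $\Lambda\subseteq\mathrm O(V^a)$ be a closed group in which $K^a$ is normal. Up to bounded index, $\Lambda$ is the product of $K^a$ and its centralizer. The centralizer lies in the algebra $\End_{K^a}(V^a)$, which has bounded dimension. A compact Lie group has a finite subgroup that meets all its connected components. So Jordan's theorem gives a constant $y\ge5$ such that no such $\Lambda$ has $\Alt_y$ as a quotient.

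Let $Y\subset X_j$ have size $y$, and let $G(Y)$ be the preimage of $\Alt(Y)$ in $G_1$. For $a\notin Y$, including $a=0$, let $N_a$ be the kernel of $G(Y)$ on $V^a$. By the choice of $y$, each $N_a$ maps onto $\Alt(Y)$. If two normal subgroups map onto a perfect group, then so does their commutator, and hence their intersection. Therefore every even permutation of $Y$ is induced by an element of $G$ that is the identity on all $V^a$ with $a\notin Y$.

Let $a,b,b'\in X_j$ be distinct. Choose such sets $Y\ni b$ and $Y'\ni b'$ with $Y\cap Y'=\{a\}$, and such elements $g,g'$ with $ga=b$ and $g'a=b'$. Let $\tau$ be the involution of $\widetilde V$ that equals $g$ on $V^a$, equals $g^{-1}$ on $V^b$, and is the identity elsewhere. Then $\tau g$ is supported on the spaces indexed by $Y\setminus\{a\}$, so it commutes with $g'$. Hence
\[
  gg'g^{-1}g'^{-1}\ =\ \tau\cdot g'\tau g'^{-1}.
\]
This element of $G$ has order $3$, permutes $V^a,V^b,V^{b'}$ cyclically, and is the identity elsewhere.

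Number the points of $X_j$, and take such elements for the triples $\{1,2,3\},\{3,4,5\},\dots$. They cover a subset $X_j'$ that misses at most one point. They identify the spaces $V^a$ with $a\in X_j'$ consistently, and they generate a group $\Alt(X_j')$ that only permutes these copies. This group normalizes $K$, so the identifications respect the groups $K^a$.

\textbf{Conclusion.}
Let $H=K\cdot\prod_j\Alt(X_j')\subseteq G$. For each $j$, the sum of the $V^a$ with $a\in X_j'$ is a subrepresentation of one of type (I), with bounded $c$. So is each omitted $V^a$, with $m=1$. In $V^0$, each Cartan block together with the vector blocks of its factors is a subrepresentation of one of type (II). The remaining blocks of $V^0$ fall under type (I) with $m=1$. The group $H$ acts as the direct product of these boundedly many pieces. As $V\subseteq\widetilde V$, the pair $(G,V)$ is $c$-standard for a bounded $c$.
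\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:finite} and~\ref{cor:prim}]
The representations listed are standard, so both conditions are sufficient.

Let $G$ be finite and $c$-standard. Then $H^0$ acts trivially on $V$. The fixed space of $H^0$ in $\widetilde V$ is a sum of boundedly many trivial modules and permutation modules $\R^m$ of the alternating factors. Discarding the factors that have $m<5$ or act trivially on $V$ proves Corollary~\ref{cor:finite}.

If $V$ is primitive, then in the proof above $\Omega$ is a product of sets of sizes $m_1,\dots,m_r$. If $r\ge2$, the relation ``same first coordinate'' gives stars. If $r=1$, then $K$ is trivial, since none of its factors can act on a large number of blocks. So $V$ is a bounded multiple of $\St_{m_1}$. If $r=0$, then $V$ is a single block of one of the three kinds. This proves Corollary~\ref{cor:prim}.
\end{proof}

\end{document}
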